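\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{\bf Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pa}{p_{\mathcal{A}_f}}

\begin{document}

\title{Polynomial partition asymptotics in the optimal range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a polynomial of degree $d$ and height $H$ whose values on $\N$ are positive integers without a common factor, and let $\pa(n)$ count the partitions of $n$ into these values. We prove an expansion for $\pa(n)$ with any number of terms, absolute constants and an exponentially small remainder, valid for $n\geq(2d)^{Cd}H^{2+1/d}$. The exponent of $H$ is optimal, and so is the dependence on $d$, apart from the value of $C$. For increasing polynomials of fixed degree we give a necessary and sufficient condition on the pair $(f,n)$ for the asymptotic formula to hold. For the polynomials studied by Dunn and Robles we find the exact threshold, and the singular series that appears below it.
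\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

For $\mathcal A\subseteq\N=\{1,2,\ldots\}$, write $p_{\mathcal A}(n)$ for the number of ways to express $n$ as an unordered sum of elements of $\mathcal A$, with repetition allowed. We take $\mathcal A$ to be the value set $\mathcal A_f:=f(\N)$ of a polynomial. The known formulae for $\pa(n)$ hold as $n\to\infty$ with $f$ fixed, and do not say how large $n$ must be. We determine how large it must be, allowing both the coefficients and the degree of $f$ to grow with $n$.

The case $f(y)=y$ is due to Hardy and Ramanujan \cite{HR}. Wright \cite{W} treated $f(y)=y^d$ with an exponentially small relative error, and simpler approaches to that case appear in \cite{V,G,TWL}. Berndt, Malik and Zaharescu \cite{BMZ} considered powers of the terms of an arithmetic progression. The general saddle-point method for such problems goes back to Roth and Szekeres \cite{RS}.

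Dunn and Robles \cite[Theorem~1.1]{DR} expanded $\pa(n)$ with relative error $O_f(n^{-J/(d+1)})$, where $J<d$. Among their hypotheses on $f=\sum_{j\leq d}a_jy^j$ are that $a_1=0$, $0\leq a_0<a_d$, $a_{d-1}<da_d/2$, and that the roots of $f-a_0$ are real and non-positive. Debruyne and Tenenbaum \cite[\S5]{DT} obtained every fixed $J$ for every fixed $f\in\Z[y]$ that is positive, injective and has no fixed prime divisor. Their method is extended to other fixed products in \cite{BBBF,OY}. The closest uniform results known to us concern $f(y)=y+r$, that is, partitions without small parts. They are due to Nicolas and S\'ark\"ozy \cite{NS} and to Mosaki \cite{Mo}, whose range is $r\ll n/\log^3n$.

We use the circle method, in the probabilistic language of Fristedt \cite{F}. The work lies in the minor arcs, where three borrowed ideas take the place of Weyl's inequality. They are the self-correction of polynomials by finite differences, familiar from low-degree testing \cite{RuS}, Hal\'asz's use of the level sets of a characteristic function \cite{Ha}, and band-limited majorants in the style of Selberg \cite{Va}.

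We now fix notation. Put $e(x):=e^{2\pi ix}$, let $\|x\|$ be the distance from $x$ to $\Z$, and let $\nabla$ be the forward difference operator. Let $\Lambda_d$ be the group of integer-valued polynomials of degree at most $d$. Call $f\in\Lambda_d$ of degree $d\geq1$ \emph{admissible} if $f(\N)\subseteq\N$ and $\gcd f(\N)=1$. The gcd condition is only a normalisation, since a common factor can be divided out. With $a_d$ the leading coefficient, set
\[
A:=\nabla^df=d!\,a_d\in\N,\qquad H:=\sup_{m\in\N}f(m)/m^d .
\]
Thus $\max(1,a_d)\leq H\leq\sum|a_j|$. Let $\Phi(t):=-\sum_{a\in\mathcal A_f}\log(1-e^{-at})$. For $n\in\N$ there are unique positive $X,\sigma,B,Y$ with
\[
-\Phi'(1/X)=n,\qquad \sigma^2=\Phi''(1/X),\qquad \Phi''(1/X-1/B)=2\sigma^2,\qquad Y=\sigma^2/B^2 .
\]
For fixed $f$ we have $X\asymp n^{d/(d+1)}$ and $Y\asymp n^{1/(d+1)}$, as for the parameters of the same names in \cite{DR}. The main term is
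\[
T(n):=\frac{\exp(\Phi(1/X)+n/X)}{\sigma\sqrt{2\pi}} .
\]

\begin{theorem}\label{t1}
There is an absolute constant $C$ with the following property. Let $f$ be admissible of degree $d$, and suppose that
\[
Z:=\Big(\frac{n}{H^{2+1/d}}\Big)^{1/(d+1)}\geq(2d)^C .
\]
Then $Y\geq Z/(2d)^C$, and for every $J\geq1$
\[
\pa(n)=T(n)\bigg(1+\sum_{q=1}^{J-1}w_qY^{-q}+O\Big(3^JJ!\,Y^{-J}+e^{-Z/(2d)^C}\Big)\bigg),
\]
with an absolute implied constant. The real numbers $w_q=w_q(f,n)$ are given by \eqref{wq} and satisfy $|w_q|\leq3^qq!$.
\end{theorem}

For fixed $f$ and $J$, inserting the expansions of $\Phi$ and its derivatives at $0$ recovers the series of \cite{DR,DT}. Taking $J=\lceil Y/3\rceil$ instead gives relative error $O(\exp(-c_fn^{1/(d+1)}))$. In Section~\ref{sharp} we show that, for each $d$, the threshold $H^{2+1/d}$ cannot be lowered and the last error term cannot be made smaller than $e^{-O_d(Z)}$. We also show that a condition $Z\gg d$ is necessary.

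A particular polynomial may have a smaller threshold. Suppose that $f$ is strictly increasing on $\N$. Define a norm on real polynomials of degree at most $d$, and a lattice minimum, by
\[
N(P)^2:=\sum_{m\geq1}\frac{P(m)^2}{4\sinh^2(f(m)/2X)},\qquad
\lambda:=\min_{g\in\Lambda_d\setminus\Z f}\ \min_{\theta\in\R}N(\theta f-g).
\]

\begin{theorem}\label{t2}
Fix $d$, and let $f$ be admissible of degree $d$ and strictly increasing on $\N$.
\begin{enumerate}
\item[(i)] If $\lambda$ and $Y$ exceed a constant depending only on $d$, then
\[
\pa(n)=T(n)\big(1+O_d(\lambda^{-1}+Y^{-1/2})\big).
\]
\item[(ii)] Let $(f,n)$ run through a sequence with $Y\to\infty$, as happens if $n/H\to\infty$. Then $\pa(k)\sim T(k)$ uniformly for $|k-n|\leq K\sigma$, for every fixed $K$, if and only if $\lambda\to\infty$.
\end{enumerate}
\end{theorem}

This criterion is false without monotonicity, as the final remark shows. It can be evaluated for the families studied previously. Fix $\kappa\geq1$, and call an admissible $f$ \emph{balanced} if its coefficients are non-negative and $f(1)\leq\kappa a_d$. Every polynomial in \cite[Theorem~1.1]{DR} is balanced with $\kappa=1+e^{d/2}$. Put
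\[
\delta(b):=\max_{1\leq m\leq d}\|bf(m)/A\|,\qquad \delta_f:=\min_{0<b<A}\delta(b)\quad(\delta_f:=1\text{ if }A=1).
\]

\begin{theorem}\label{t3}
Fix $d$ and $\kappa$, and define
\begin{enumerate}
\item[(a)] $n_f:=a_d\,\delta_f^{-1-1/d}$ if $f$ is balanced;
\item[(b)] $n_f:=q^dr^{1+1/d}$ if $f(y)=(q(y-1)+r)^d$ with coprime integers $1\leq r\leq q$;
\item[(c)] $n_f:=r^d\log^2r$ if $f(y)=(y+r)^d$ with an integer $r\geq2$.
\end{enumerate}
Let $f$ vary in one of these families, with $n/H\to\infty$. Then $\pa(k)\sim T(k)$ uniformly for $k\geq n$ if and only if $n/n_f\to\infty$.
\end{theorem}

Family (b) is that of \cite{BMZ}. For partitions without small parts, (c) shows that the exact range of the saddle-point formula is $r=o(n/\log^2n)$. For balanced $f$ we give $T(n)$ in closed form in \eqref{closed}, and we can also pass below the threshold. With $X$ still determined by $n$, put
\[
\mathfrak S(k):=\sum_{b=0}^{A-1}\exp\Big(\Phi\Big(\frac1X-\frac{2\pi ib}{A}\Big)-\Phi\Big(\frac1X\Big)\Big)\,e\Big(-\frac{bk}A\Big).
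\]
This function is non-negative and has mean value $1$ modulo $A$.

\begin{theorem}\label{t4}
Let $f$ be balanced, and let $n/a_d$ exceed a constant depending only on $d$ and $\kappa$. Then $Y\asymp_{d,\kappa}(n/a_d)^{1/(d+1)}$ and
\[
\pa(n)=T(n)\Big(\mathfrak S(n)+O_{d,\kappa}\Big(\frac{\log Y}{\sqrt Y}\max_k\mathfrak S(k)\Big)\Big).
\]
\end{theorem}

\section{Auxiliary lemmas}

Implied constants are absolute in Sections 2.1--2.3 and in the proof of Theorem~\ref{t1}. Elsewhere they, and the small positive constants $c$, may depend on $d$ and $\kappa$. Intervals of indices $m$ consist of integers.

Let $G_a$ $(a\in\mathcal A_f)$ be independent, with $\PP(G_a=j)=(1-e^{-a/X})e^{-aj/X}$ for $j\geq0$. The variance of $G_a$ is $v(a):=1/(4\sinh^2(a/2X))$. The sum $S:=\sum aG_a$ has mean $n$ and variance $\sigma^2$, and
\begin{equation}\label{inv}
\pa(k)e^{-\Phi(1/X)-k/X}=\PP(S=k)=\int_{\R/\Z}\phi(\theta)e(-k\theta)\,d\theta,
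\end{equation}
where
\begin{equation}\label{logphi}
\log\phi(\theta)=\Phi(1/X-2\pi i\theta)-\Phi(1/X)=\sum_{a}\sum_{j\geq1}\frac{e^{-aj/X}}j\big(e(aj\theta)-1\big).
\end{equation}
In particular $\mathfrak S(k)=A\,\PP(S\equiv k\bmod A)$. Put $\psi:=-\log|\phi|$, so that
\[
\psi(\theta)=\frac12\sum_{a,j}\frac{e^{-aj/X}}j|1-e(aj\theta)|^2=\frac12\sum_a\log\big(1+4v(a)\sin^2\pi a\theta\big).
\]
The first expression and Minkowski's inequality give
\begin{equation}\label{sub}
\psi(\theta-\theta')^{1/2}\leq\psi(\theta)^{1/2}+\psi(\theta')^{1/2}.
\end{equation}
We have $v(a)\leq X^2/a^2$ always, and $v(a)\geq X^2/(2a^2)$ for $a\leq X$. Also $\frac12\log(1+8x)\geq\min(1,x)$ for $x\geq0$. So the second expression gives, term by term,
\begin{equation}\label{two}
\sum_{a\leq X}\min\Big(1,\frac{X^2\|a\theta\|^2}{a^2}\Big)\leq\psi(\theta)\leq2\pi^2\sum_av(a)\|a\theta\|^2 .
\end{equation}
The function $\Phi''(t)$ is a non-negative combination of the $e^{-kt}$ with $k\geq\min\mathcal A_f$, and so is log-convex. It follows that
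\begin{equation}\label{B}
\max(X,\min\mathcal A_f)\leq B\leq2X\max\Big(1,\log_2\frac{\Phi''(1/2X)}{\sigma^2}\Big).
\end{equation}
We use a single major arc $\mathfrak M:=\{\theta:\|\theta\|\leq1/(2\pi B)\}$, and write $\mathfrak m$ for its complement in $\R/\Z$.

\subsection{Polynomials modulo one}
By Newton's formula, $g\mapsto(g(1),\ldots,g(d),\nabla^dg)$ is an isomorphism from $\Lambda_d$ onto $\Z^{d+1}$. Hence
\begin{equation}\label{gcd}
\gcd(f(1),\ldots,f(d),A)=1,\qquad \Lambda_d\cap\R f=\Z f .
\end{equation}

\begin{lemma}\label{poly}
Let $P\in\R[y]$ have degree at most $d$, let $I$ be a finite non-empty interval, and put $\varepsilon:=\max_{m\in I}\|P(m)\|$.
\begin{enumerate}
\item[(i)] At least $|I|/(16d^2)$ of the $m\in I$ satisfy $\|P(m)\|\geq2^{-d-1}\varepsilon$.
\item[(ii)] If $\varepsilon\leq2^{-d-2}$, there is $g\in\Lambda_d$ with $|P(m)-g(m)|=\|P(m)\|$ for all $m\in I$.
\end{enumerate}
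\end{lemma}

\begin{proof}
Let $m_0$ attain the maximum. Part (i) is trivial if $|I|<4(d+1)$. Otherwise there are at least $|I|/(4(d+1))$ non-zero integers $k$ with $m_0+(d+1)k\in I$. For each of them, the identity $\sum_{j=0}^{d+1}(-1)^j\binom{d+1}jP(m_0+jk)=0$ provides $1\leq j\leq d+1$ with $\|P(m_0+jk)\|\geq2^{-d-1}\varepsilon$. Any one point arises from at most $d+1$ values of $k$. This proves (i).

For (ii), let $g(m)$ be the integer nearest to $P(m)$. The $(d+1)$th differences of this sequence on $I$ are integers of modulus at most $2^{d+1}\varepsilon<1$, so they vanish. Newton's formula extends the sequence to an element of $\Lambda_d$.
\end{proof}

Since $f$ takes no value more than $d$ times, Lemma~\ref{poly}(i) and \eqref{two} show that, for $L\in\N$,
\begin{equation}\label{key}
\max_{m\leq L}f(m)\leq2^{-d-1}X\max_{m\leq L}\|\theta f(m)\|\quad\Longrightarrow\quad\psi(\theta)\geq\frac{L}{16d^3}.
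\end{equation}

\subsection{Major arc estimates}
For $r\geq3$ put $c_r:=(-1)^r\Phi^{(r)}(1/X)/(r!\,\sigma^2B^{r-2})>0$. Taylor's formula and the definition of $B$ give
\begin{equation}\label{cr}
\sum_{r\geq3}r(r-1)c_r=1,\qquad\text{so that}\qquad\sum_{r\geq3}c_r\leq\frac16 .
\end{equation}
Define polynomials $\Pi_j$ and numbers $w_q$ by
\begin{equation}\label{wq}
\exp\Big(\sum_{r\geq3}c_r(iu)^rz^{r-2}\Big)=\sum_{j\geq0}\Pi_j(u)z^j,\qquad
w_q:=\frac1{\sqrt{2\pi}}\int_\R\Pi_{2q}(u)e^{-u^2/2}\,du .
\end{equation}
For example, $w_1=3c_4-\frac{15}2c_3^2$. Write $\mathcal G(k):=(\sigma\sqrt{2\pi})^{-1}e^{-(k-n)^2/2\sigma^2}$.

\begin{lemma}\label{major}
We have $|w_q|\leq3^qq!$, and $\psi(\theta)\geq(2\pi\sigma\|\theta\|)^2/3$ on $\mathfrak M$. For all $J\geq1$ and $k\in\Z$,
\begin{gather}
\bigg|\sigma\sqrt{2\pi}\int_{\mathfrak M}\phi(\theta)e(-n\theta)\,d\theta-1-\sum_{q=1}^{J-1}w_qY^{-q}\bigg|\leq3^JJ!\,Y^{-J},\label{maj1}\\
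\int_{\mathfrak M}\phi(\theta)e(-k\theta)\,d\theta=\mathcal G(k)+O(\sigma^{-1}Y^{-1/2}).\label{maj2}
\end{gather}
\end{lemma}

\begin{proof}
Put $u=2\pi\sigma\theta$ and $z=Y^{-1/2}$. The major arc is $|uz|\leq1$, and there $\phi(\theta)e(-n\theta)$ equals $e^{-u^2/2}$ times the exponential in \eqref{wq}. So \eqref{cr} gives the bound for $\psi$. It also gives
\[
\sum_{j\geq0}|\Pi_j(u)|\,|u|^{-j}\leq e^{u^2/6}\qquad(u\neq0).
\]
Therefore $|uz|^le^{u^2/6}$ bounds $\sum_{j\geq l}|\Pi_j(u)|z^j$ when $|uz|\leq1$, and bounds $\sum_{j<l}|\Pi_j(u)|z^j$ when $|uz|>1$. Truncating the series at $j<l$ and extending the integral to $\R$ thus changes $\sigma\sqrt{2\pi}\int_{\mathfrak M}\phi(\theta)e(-k\theta)\,d\theta$ by at most
\[
\frac{z^l}{\sqrt{2\pi}}\int_\R|u|^le^{-u^2/3}\,du\leq3^{l/2}\,\Gamma\Big(\frac{l+1}2\Big)z^l .
\]
The choice $l=1$ gives \eqref{maj2}. Since $\Pi_j$ is odd for odd $j$ and real for even $j$, the choice $l=2J$ gives \eqref{maj1}. The same integral bounds $w_q$.
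\end{proof}

\begin{lemma}\label{near}
We always have $n\geq\sigma\sqrt Y/2$. If $Y\to\infty$ and $K\geq1$ is fixed, then uniformly for $|k-n|\leq K\sigma$,
\begin{equation}\label{ratio}
\frac{\pa(k)}{T(k)}=(1+o(1))\frac{\PP(S=k)}{\mathcal G(k)} .
\end{equation}
If $E$ is the maximum of $|\pa(k)/T(k)-1|$ over these $k$, then uniformly in $\theta$,
\begin{equation}\label{nec}
e^{-\psi(\theta)}\leq e^{-2\pi^2\sigma^2\|\theta\|^2}+O(E+e^{-K^2/2})+o(1).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{cr}, $|\Phi''(1/X-u)-\sigma^2|\leq\sigma^2B|u|$ for $|u|\leq1/B$. Integrating over $-1/B\leq u\leq0$ gives $n\geq\sigma^2/2B$. The same estimate shows that the saddle point for $k$ is $1/X-u$ with $u=(1+o(1))(k-n)/\sigma^2$, that $\Phi''\sim\sigma^2$ there, and that
\[
\Phi(1/X-u)+k(1/X-u)=\Phi(1/X)+k/X-(k-n)^2/2\sigma^2+o(1).
\]
With \eqref{inv} this proves \eqref{ratio}. Now $\sigma\geq\sqrt Y\to\infty$, so $\sum_k\mathcal G(k)\to1$. Summing \eqref{ratio} and comparing total masses, we get
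\[
\sum_{k\in\Z}|\PP(S=k)-\mathcal G(k)|\ll E+e^{-K^2/2}+o(1).
\]
By Poisson summation, $|\sum_k\mathcal G(k)e(k\theta)|=e^{-2\pi^2\sigma^2\|\theta\|^2}+o(1)$, and \eqref{nec} follows.
\end{proof}

\subsection{Minor arcs for arbitrary polynomials}

\begin{lemma}\label{minor}
For a sufficiently large absolute constant $C$, the condition $Z\geq(2d)^C$ implies
\[
Y\geq Z/(2d)^C\qquad\text{and}\qquad\sigma\int_{\mathfrak m}|\phi(\theta)|\,d\theta\ll e^{-Z/(2d)^C}.
\]
\end{lemma}

\begin{proof}
Put $h:=H^{1/d}$, so that $n=Z^{d+1}H^2h$.

\emph{Step 1: the sizes of $X$ and $B$.} If $m\in\N$ and $f(m)\leq x$, then $m$ is within $(x/a_d)^{1/d}$ of a root of $f$. So there are at most $d(2(x/a_d)^{1/d}+1)$ such $m$. By partial summation, the same quantity bounds $\sum_ae^{-a/x}$. Since $u/(e^u-1)\leq e^{-u/2}$, we get $n\leq dX(4(X/a_d)^{1/d}+1)$. As $n>5dH$, this forces $X>a_d$ and then $n\leq5dX(X/a_d)^{1/d}$. Using $1/d!\leq a_d\leq H$, we deduce that
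\begin{equation}\label{Xlow}
X\geq\frac{Z^dH^2}{5d}\Big(\frac{a_d}H\Big)^{1/(d+1)}\geq\max\Big(\frac{Z^da_dH}{5d},\frac{Z^dH^2}{5d^2h}\Big)\geq H .
\end{equation}
Likewise $\Phi''(1/2X)\ll X^2\sum_ae^{-a/4X}\ll d^2X^{2+1/d}$. Each part $a\leq X$ contributes at least $X^2/2$ to $\sigma^2$, and there are at least $\lfloor X^{1/d}/h\rfloor/d$ such parts. So $\Phi''(1/2X)\ll d^3h\sigma^2$, and \eqref{B} gives $B\ll X\log(2dh)$.

\emph{Step 2: a long interval of small parts.} We have $f(m)=\sum_{j\leq d}\nabla^jf(1)\binom{m-1}j$, with $|\nabla^jf(1)|\leq2^jd^dH$ for $j<d$. Hence $f(m)\leq a_dm^d+8d^dHm^{d-1}$. Put $L:=\lfloor Zh/(2d)^{11}\rfloor$. By \eqref{Xlow},
\begin{equation}\label{small}
f(m)\leq45d^{d+2}(2d)^{-11d}X\leq2^{-2d-3}X\qquad(m\leq L).
\end{equation}
Since $(B/X)^2\ll dh^{1/2}$, there is an absolute $C_1\geq11$ such that $s_0:=Zh^{1/2}/(2d)^{C_1}$ satisfies
\begin{equation}\label{s0}
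4s_0<\min\Big(\frac L{16d^3},\ \frac Ld\Big(\frac X{2\pi B}\Big)^2\Big).
\end{equation}
We take $C$ large in terms of $C_1$. Then $Y\geq LX^2/(2dB^2)\geq s_0$, which proves the first assertion.

\emph{Step 3: the points with $\psi(\theta)\leq4s_0$.} For such $\theta$, \eqref{key}, \eqref{small} and \eqref{s0} imply $\|\theta f(m)\|\leq2^{-d-2}$ for all $m\leq L$. Let $g$ be given by Lemma~\ref{poly}(ii) on $[1,L]$, and put $b:=\nabla^dg\in\Z$. Take the $d$th difference of $\theta f-g$ with step $k:=\lfloor(L-1)/d\rfloor\geq2(d+1)h$. This gives $k^d|A\theta-b|\leq1/4$, and so
\begin{equation}\label{arc}
\Big|\theta-\frac bA\Big|\leq\frac\omega{2A},\qquad\text{where}\quad\omega:=\frac1{4(d+1)^dH}.
\end{equation}
Suppose in addition that $|\theta|\leq\omega$. Then $g(m)=0$ for $m\leq d+1$, so $g=0$. Hence $\|\theta f(m)\|=|\theta|f(m)$ for $m\leq L$, and $\psi(\theta)\geq(L/d)\min(1,X^2\theta^2)$ by \eqref{two}. By \eqref{s0} and Lemma~\ref{major}, we have shown that
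\begin{equation}\label{central}
|\theta|\leq\omega,\ \ \psi(\theta)\leq4s_0\quad\Longrightarrow\quad\theta\in\mathfrak M,\ \ |\theta|\ll\psi(\theta)^{1/2}/\sigma .
\end{equation}

\emph{Step 4: level sets.} Let $s\leq s_0$ and $\mathfrak m_s:=\{\theta\in\mathfrak m:\psi(\theta)\leq s\}$. By Step 3, this set is covered by the arcs \eqref{arc} with $0<b<A$. Applying \eqref{sub} and \eqref{central} to differences, we see that it meets each arc in a set of diameter $O(\sqrt s/\sigma)$.

It remains to count the arcs. By \eqref{gcd}, $\tau:=A\delta(b)$ is a positive integer. On the arc \eqref{arc} we have $\max_{m\leq d}\|\theta f(m)\|\geq\tau/2A$. Apply \eqref{key} with $L$ replaced by
\[
\Big\lfloor\Big(\frac{2^{-d-2}\tau X}{AH}\Big)^{1/d}\Big\rfloor\geq\frac{Z\tau^{1/d}}{80d}\geq d,
\]
where we have used \eqref{Xlow}. This gives $\psi(\theta)\geq s_1\tau^{1/d}$, where $s_1:=Z/(2d)^{C_1}$ lies in $[1,s_0]$. So $\mathfrak m_s$ is empty for $s<s_1$, and otherwise meets only arcs with $\tau\leq s^d$. By \eqref{gcd}, the residues $bf(m)\bmod A$ for $m\leq d$ determine $b$. There are thus at most $(2s^d+1)^d$ such arcs, and
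\[
\sigma\int_{\mathfrak m}e^{-\psi(\theta)}\,d\theta\ll\int_{s_1}^{s_0}(3s)^{d^2+1}e^{-s}\,ds+\sigma e^{-s_0}.
\]
Lemma~\ref{near} gives $\sigma\leq2n=2Z^{d+1}h^{2d+1}$. For large $C$ we therefore have $\sigma\leq e^{s_0/2}$, and also $(3s)^{d^2+1}\leq e^{s/2}$ for $s\geq s_1$. The right side is then $O(e^{-s_1/2})$.
\end{proof}

\subsection{Increasing polynomials}
In this subsection $f$ is strictly increasing on $\N$. Put $v_m:=v(f(m))$ and $\ell:=f(1)/X$, and let $M$ be the largest integer with $f(M)\leq f(1)+X$. Note that $N(P)^2=\sum v_mP(m)^2$ and $N(f)=\sigma$. If $\deg P\leq d$ and $|I|\geq d+1$, then Lagrange interpolation at equally spaced points of $I$ gives
\begin{equation}\label{lag}
|P^{(j)}(y)|\ll|I|^{-j}\big(1+\operatorname{dist}(y,I)/|I|\big)^d\max_I|P|\qquad(y\in\R,\ j\geq0).
\end{equation}

\begin{lemma}\label{sizes}
\begin{enumerate}
\item[(i)] We have $Y\asymp Me^{-\ell}$, $B\asymp X+f(1)$ and $n\asymp BY$. If $n/H\to\infty$, then $Y\to\infty$.
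\item[(ii)] If $\ell\geq1$, then $\lambda^2\ll Y/\ell^2$.
\item[(iii)] If $Y$ is large, $\deg P\leq d$, and $I$ is $[1,M]$ or $(d,M]$, then
\[
\sum_{m>M}v_mP(m)^2\ll Y\max_I|P|^2\ll\sum_{m\in I}v_mP(m)^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $u_m:=(f(m)-f(1))/X$. For $m>\max(M,d)$, \eqref{lag} on $[1,m]$ with $j=1$ gives $1<u_{M+1}\ll Mu_m/m$. Hence $u_m\gg m/M$ for all $m>M$, and
\begin{equation}\label{vm}
v_m\geq e^{-\ell-1}\quad(m\leq M),\qquad v_m\ll e^{-\ell}e^{-cm/M}\quad(m>M).
\end{equation}
For $u>0$ we have $u/(e^u-1)\asymp(1+u)e^{-u}$ and $u^2/\sinh^2(u/2)\asymp(1+u)^2e^{-u}$. Summing over $m$ gives
\[
n\asymp X(1+\ell)Me^{-\ell},\qquad\sigma^2\asymp X^2(1+\ell)^2Me^{-\ell},\qquad\Phi''(1/2X)\ll e^{\ell/2}\sigma^2 .
\]
With \eqref{B}, these prove the estimates in (i). If $n/H\to\infty$ with $Y$ bounded, then $X/H\to\infty$. Thus $\ell\to0$ and $M\to\infty$, which is a contradiction.

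For (ii), take $g=1$ and $\theta=1/f(1)$ to get $\lambda^2\leq\ell^{-2}\sum v_mu_m^2\ll Y/\ell^2$. In (iii), $M$ is large by (i). The first bound follows from \eqref{lag} and \eqref{vm}. The second follows from \eqref{vm} and Lemma~\ref{poly}(i), applied to a small multiple of $P$.
\end{proof}

Put $Q(\theta)^2:=\sum_mv_m\|\theta f(m)\|^2$. The first $d$ parts may be far smaller than the others, and we treat them separately. Let $Q_1,N_1,\phi_1,\psi_1$ be defined as $Q,N,\phi,\psi$ are, but using only the indices $m>d$. Both $Q$ and $Q_1$ are subadditive. Let $Y$ be large and let $I$ be as in Lemma~\ref{sizes}(iii). By that lemma, Lemma~\ref{poly} and \eqref{vm}, every $\theta$ satisfies one of the following alternatives.
\begin{enumerate}
\item[(A)] The indices $m\in I$ contribute $\gg Y$ to each of $\psi(\theta)$ and $Q(\theta)^2$.
\item[(B)] There is $g\in\Lambda_d$ such that $P_\theta:=\theta f-g$ satisfies $|P_\theta|\leq2^{-d-2}$ on $I$. Moreover $N(P_\theta)\ll Q(\theta)$ if $I=[1,M]$, and $N_1(P_\theta)\ll Q_1(\theta)$ if $I=(d,M]$.
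\end{enumerate}

\begin{lemma}\label{cover}
Suppose that $Y$ is large, and put $\Delta:=\min(\lambda,\sqrt Y)$.
\begin{enumerate}
\item[(i)] We have $Q(\theta)\gg\Delta$ for $\theta\in\mathfrak m$.
\item[(ii)] We have $Q_1(\theta)\ll(1+\psi_1(\theta))^{d+1}$ for all $\theta$.
\item[(iii)] If $\lambda\geq1$ and $s\geq1$, then $\{\theta:\psi_1(\theta)\leq s\}$ is a union of $O(e^{s/2})$ sets, within each of which $Q_1(\theta-\theta')\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $I=[1,M]$. Case (A) is immediate. In case (B), $N(\theta f-g)\geq\lambda$ unless $g=jf$ with $j\in\Z$, and then $N(\theta f-g)=\sigma|\theta-j|\geq\sqrt Y/2\pi$.

(ii) Let $m>d$, and put $\varepsilon:=\|\theta f(m)\|$ and $R_m:=\varepsilon\sqrt{v_m}\leq\varepsilon X/f(m)$. By \eqref{lag}, $f(L)\ll(L/m)^df(m)$ for $L\geq m$. So if $R_m$ is large, there is an integer $L\geq2m$ with $L\gg R_m^{1/d}$ and $f(L)\leq\varepsilon X$. Lemma~\ref{poly}(i) on $(d,L]$ and \eqref{two} then give $\psi_1(\theta)\gg L$. Hence $R_m\ll(1+\psi_1(\theta))^d$ in all cases. Now sum the inequality $R_m^2\leq(1+R_m^2)\log(1+R_m^2)$ over $m>d$, using $\sum_{m>d}\log(1+R_m^2)\leq2\psi_1(\theta)$.

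(iii) Take $I=(d,M]$. If $s\leq cY$, then every point of the set satisfies (B), and $N_1(P_\theta)\ll s^{d+1}$ by (ii). A ball of this radius in a Euclidean space of dimension $d+1$ is covered by $O(s^{(d+1)^2})$ sets of diameter $1$. This suffices, because $Q_1(\theta-\theta')\leq N_1(P_\theta-P_{\theta'})$.

If $s>cY$, we cover the whole circle. By \eqref{lag}, $X<f(M+1)\ll M^df(d+1)$, so $v_m\ll M^{2d}$ for $m>d$. Also $f(m)$ is an integer combination of $f(1),\ldots,f(d+1)$ with coefficients $O(m^d)$. With \eqref{vm}, this gives
\[
Q_1(\theta)\ll M^{2d+1}\max_{j\leq d+1}\|\theta f(j)\| .
\]
Cutting $(\R/\Z)^{d+1}$ into small cubes, we see that $M^{O(1)}$ sets suffice. Since $\lambda\geq1$, Lemma~\ref{sizes} gives $\log M\ll\ell+\log Y\ll\sqrt Y\ll\sqrt s$, and the claim follows.
\end{proof}

The last lemma will be applied to the first $d$ parts.

\begin{lemma}\label{smooth}
Let $0<x<1$, $v:=x/(1-x)^2$ and $U\geq1$. Put $\gamma(j):=(1-x)x^j$ for $j\geq0$, and $\gamma(j):=0$ for $j<0$. There are a probability distribution $\gamma^\flat$ on $\Z$ and a sequence $\eta$ with
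\[
|\gamma-\gamma^\flat|\leq\eta,\qquad\sum_j\eta(j)\ll1/U,
\]
such that the Fourier series of $\gamma^\flat$ and $\eta$ vanish at every $\xi$ with $\sqrt v\,\|\xi\|>U$.
\end{lemma}

\begin{proof}
Put $\rho:=U/\sqrt v$. If $\rho\geq1/2$, take $\gamma^\flat=\gamma$ and $\eta=0$. Otherwise let $\varsigma(y):=\sin(\pi y)/(\pi y)$, let $W$ be the multiple of $\varsigma(y/2)^4$ with integral $1$, and let
\[
V(y):=\varsigma(y)^2+\varsigma(y+1/2)^2\gg(1+|y|)^{-2}.
\]
The Fourier transforms of $W$ and $V$ are supported in $[-1,1]$. By Poisson summation, $\mu(j):=\rho W(\rho j)$ is a probability distribution, and the Fourier series of $\mu$ and of $V(\rho\,\cdot)$ vanish for $\|\xi\|>\rho$. If $\chi$ is the indicator function of $j\geq0$, then
\[
|\chi-\chi*\mu|(j)\leq\sum_{|i|\geq|j|}\mu(i)\ll V(\rho j).
\]
Now $\gamma=\gamma'*\chi$, where $\gamma'(j):=\gamma(j)-\gamma(j-1)$ and $\sum|\gamma'|=2(1-x)\leq2/\sqrt v$. So we may take $\gamma^\flat:=\gamma*\mu$, and let $\eta$ be a constant multiple of $|\gamma'|*V(\rho\,\cdot)$.
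\end{proof}

\section{Proof of Main Theorems}

\subsection{Proof of Theorem~\ref{t1}, and its sharpness}\label{sharp}
By \eqref{inv},
\[
\frac{\pa(n)}{T(n)}=\sigma\sqrt{2\pi}\bigg(\int_{\mathfrak M}+\int_{\mathfrak m}\bigg)\phi(\theta)e(-n\theta)\,d\theta .
\]
The theorem follows from Lemmas~\ref{major} and~\ref{minor}. \qed

\medskip
For sharpness in $H$ and $Z$, take $f(y)=ay^d+1$, so that $H=a+1$. This polynomial satisfies the hypotheses of \cite{DR} when $a,d\geq2$ and $\gcd(a,d!)=1$. Fix $d$, and let $a\to\infty$ with $Z$ tending to a fixed $Z_0\geq1$. By Lemma~\ref{sizes}, $X\asymp Z_0^da^2$, $Y\to\infty$ and $\sigma/a\to\infty$. Every part is $1$ modulo $a$, so
\[
\psi(1/a)\leq\frac12\sum_m\log\Big(1+\frac{4\pi^2X^2}{a^4m^{2d}}\Big)\ll Z_0 .
\]
Apply \eqref{nec} with $\theta=1/a$ and $K$ large. We obtain integers $k\sim n$ with
\[
|\pa(k)/T(k)-1|\geq e^{-O_d(Z_0)},
\]
although $Y\to\infty$. So the asymptotic formula fails for bounded $Z$, and the last error term in Theorem~\ref{t1} has the right shape.

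For the dependence on $d$, take $f(y)=2y^d+\binom{y-1}d$. This is admissible with $H\leq3$, and its least odd value on $\N$ is $2(d+1)^d+1$. Thus $\pa(n)=0$ for $n=2(d+1)^d-1$, although $Z\geq cd$ there for an absolute $c>0$.

\subsection{Proof of Theorem~\ref{t2}}
We first show that, when $\Delta=\min(\lambda,\sqrt Y)$ is large,
\begin{equation}\label{llt}
\PP(S=k)=\mathcal G(k)+O(\sigma^{-1}\Delta^{-1})\qquad(k\in\Z).
\end{equation}
By Lemma~\ref{cover}(i), we can choose $U\geq1$ with $U\asymp\Delta$ and $Q>1+2dU$ on $\mathfrak m$. For $m\leq d$, apply Lemma~\ref{smooth} to the law $\gamma_m$ of $G_{f(m)}$. On $\Z^d$ we have
\[
2\prod_{m\leq d}\gamma_m^\flat-\prod_{m\leq d}(\gamma_m^\flat+\eta_m)\leq\prod_{m\leq d}\gamma_m\leq\prod_{m\leq d}(\gamma_m^\flat+\eta_m),
\]
where the $m$th factor is a function of the $m$th coordinate. Let $F^-(\theta)$ and $F^+(\theta)$ be the Fourier series of the outer expressions, evaluated at $(\theta f(1),\ldots,\theta f(d))$. Then $\PP(S=k)$ lies between the two real numbers
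\[
\int_{\R/\Z}F^\pm(\theta)\phi_1(\theta)e(-k\theta)\,d\theta .
\]
Write $\phi=\phi_0\phi_1$. We have $F^\pm=\phi_0+O(1/\Delta)$ everywhere, and $F^\pm$ vanish outside
\[
\mathfrak B:=\{\theta:\sqrt{v_m}\,\|\theta f(m)\|\leq U\text{ for all }m\leq d\}.
\]
On $\mathfrak M$ we have $|\phi_0(\theta)|\geq\exp(-2\pi^2dX^2\|\theta\|^2)\gg1$, so Lemma~\ref{major} gives $\int_{\mathfrak M}|\phi_1|\ll1/\sigma$. By \eqref{maj2}, the major arc therefore contributes the right side of \eqref{llt} to both integrals.

On $\mathfrak m\cap\mathfrak B$ we have $Q_1\geq Q-dU\geq U$. By Lemma~\ref{cover}(ii), it follows that $\psi_1\geq s_*:=c\Delta^{1/(d+1)}$ there. If $\theta,\theta'\in\mathfrak B$ lie in one of the sets of Lemma~\ref{cover}(iii), then $Q(\theta-\theta')\leq1+2dU$. Hence $\theta-\theta'\in\mathfrak M$, and Lemma~\ref{major} with \eqref{two} gives $\|\theta-\theta'\|\ll\Delta/\sigma$. So $\{\theta\in\mathfrak B:\psi_1(\theta)\leq s\}$ has measure $O(e^{s/2}\Delta/\sigma)$, and
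\[
\int_{\mathfrak m\cap\mathfrak B}|\phi_1|\ll\frac\Delta\sigma\int_{s_*}^\infty e^{-s/2}\,ds\ll\frac1{\sigma\Delta}.
\]
This proves \eqref{llt}. Taking $k=n$ gives (i), and \eqref{ratio} gives the sufficiency in (ii).

Conversely, suppose that the asymptotic formula in (ii) holds, but that $\lambda=N(\theta f-g)$ is bounded along a subsequence, with $g\in\Lambda_d\setminus\Z f$. Then $\psi(\theta)\leq2\pi^2\lambda^2$ by \eqref{two}. So \eqref{nec}, with $K$ large, shows that $\sigma\|\theta\|$ is bounded. If $j$ is the integer nearest to $\theta$, then $N(g-jf)\leq\lambda+\sigma\|\theta\|$ is bounded too. But $g-jf$ is a non-zero element of $\Lambda_d$, so $N(g-jf)^2\gg Y$ by Lemma~\ref{sizes}(iii). This is a contradiction. \qed

\subsection{Proof of Theorem~\ref{t3}}
It suffices to show that, when $n/H\to\infty$, we have $\Delta\to\infty$ if and only if $n/n_f\to\infty$. Indeed, Theorem~\ref{t2}(i) at each $k\geq n$ then gives sufficiency. Theorem~\ref{t2}(ii) at $2n$ gives necessity, since $\sigma=o(n)$ by Lemma~\ref{near}. Below, $Y$ and $M$ are large.

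(a) Here $f(m)\asymp a_dm^d$, so Lemma~\ref{sizes} gives
\[
X\asymp a_dM^d,\qquad Y\asymp M,\qquad n\asymp a_dM^{d+1},\qquad\sigma\asymp a_dM^{d+1/2}.
\]
Also $v_m\asymp(M/m)^{2d}$ for $m\leq M$. For $P=\sum_{j\leq d}p_jy^j$ we deduce that
\[
N(P)\asymp N_1(P)\asymp M^d\Big(\max_{j<d}|p_j|+\sqrt M\,|p_d|\Big).
\]
The upper bound comes from \eqref{vm}. For the lower bound, the terms $d<m\leq2d+1$ give $M^d\max|p_j|$, and Lemma~\ref{sizes}(iii) with \eqref{lag} gives $M^{d+1/2}|p_d|$.

Let $g\in\Lambda_d$, put $b:=\nabla^dg$, and write $\theta=b/A+\beta$. Then $\theta f-g=P_0+\beta f$, where $P_0:=bf/A-g$ has degree less than $d$. Therefore
\begin{equation}\label{split}
N(\theta f-g)\asymp N_1(\theta f-g)\asymp M^d\max_{m\leq d}|P_0(m)|+\sigma|\beta| .
\end{equation}
The values $g(1),\ldots,g(d)$ are arbitrary integers. So for given $b$, the least value of this maximum with $g\notin\Z f$ is $\delta(b)$ if $A\nmid b$, and is $1$ otherwise. Hence $\lambda\asymp M^d\delta_f\asymp(n/n_f)^{d/(d+1)}$.

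(b) Now $f(m)\asymp q^dm^d$ for $m\geq2$, so $X\asymp q^dM^d$ and $n\asymp q^dM^{d+1}$. Put $u:=y-1$, and write $P=\theta f-g=\sum p_ju^j$, where $g\in\Lambda_d\setminus\Z f$. The first $d+1$ terms of the norm give
\[
N(P)\gg M^d\varepsilon,\qquad\text{where}\quad\varepsilon:=\max_j|p_j|+(q/r)^d|p_0| .
\]
The operator $D:=(qu+r)\partial_u-dq$ has kernel $\R f$. So $DP=-Dg$ is non-zero, with coefficients in $\frac1{d!}\Z$. These coefficients are $(j+1)rp_{j+1}-(d-j)qp_j$ for $0\leq j<d$. If $j$ indexes the first non-zero one, then $|p_j|\ll(q/r)^j|p_0|\leq\varepsilon r/q$, and hence $1\ll r\varepsilon$. Thus $\lambda\gg M^d/r$.

In the other direction, choose an integer $s$ with $sq^d\equiv1\pmod r$. Then $g:=(u^d-sf)/r$ lies in $\Lambda_d\setminus\Z f$. The polynomial $P:=(f-q^du^d)/(rq^d)$ has the form $\theta f-g$, and $0\leq P(m)/f(m)\leq d/(mrq^d)$. Since $v_m\leq X^2/f(m)^2$, we get $N(P)\ll X/(rq^d)$. So $\lambda\asymp M^d/r\asymp(n/n_f)^{d/(d+1)}$.

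(c) The definition of $M$ gives $M\gg r/(1+\ell)$, with $M\asymp r/\ell$ when $\ell\geq1$. Let $P=\theta f-g$ with $g\in\Lambda_d\setminus\Z f$. As in (b), the polynomial $(y+r)P'-d\cdot P$ is non-zero and has coefficients in $\frac1{d!}\Z$. It therefore has modulus $\gg1$ at some $m\leq d+1$, and \eqref{lag} gives $(1+r/M)\max_{m\leq M}|P(m)|\gg1$. With Lemma~\ref{sizes}, this yields
\[
\Delta^2\asymp\frac{Y}{(1+\ell)^2},\qquad\frac n{n_f}\asymp\Big(1+\frac1\ell\Big)\frac Y{\log^2r}.
\]
If $\ell\leq\max(1,\frac12\log r)$, then $Y\gg r^{1/3}$ and both quantities are $\gg\sqrt Y$. Otherwise $Y\asymp re^{-\ell}/\ell$, which forces $\ell\asymp\log r$, and the two quantities are comparable. \qed

\subsection{Proof of Theorem~\ref{t4}}
We keep the estimates from case (a) above. Put $R(b):=M^d\delta(b)$ and $\alpha:=1/(d+1)$. We claim that
\begin{equation}\label{decay}
|\phi(b/A+\beta)|\ll\exp\big(-cR(b)^\alpha-c(\sigma|\beta|)^\alpha\big)\qquad(|\beta|\leq1/2A).
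\end{equation}
Apply the alternatives (A) and (B) to $\theta=b/A+\beta$, with $I=(d,M]$. In case (A) we have $\psi(\theta)\gg M$, while $R(b)+\sigma|\beta|\ll M^{d+1/2}$. In case (B) we have $|A\theta-\nabla^dg|\leq1/4$, so $\nabla^dg=b$. Then \eqref{split} and Lemma~\ref{cover}(ii) give $R(b)+\sigma|\beta|\ll(1+\psi(\theta))^{d+1}$. The claim follows in both cases.

The map $b\mapsto(bf(m)/A)_{m\leq d}$ is a homomorphism from $\Z/A\Z$ to $(\R/\Z)^d$. Cutting a cube into smaller cubes and taking differences, we find that
\[
\#\{b:R(b)\leq R\}\ll R^d\,\#\{b:R(b)\leq1\}\qquad(R\geq1).
\]
If $R(b)\leq1$, then $|\phi(b/A)|\gg1$ by \eqref{two} and \eqref{split}. Hence Parseval's identity gives, for each fixed $c>0$,
\begin{equation}\label{pars}
\sum_{b\bmod A}e^{-cR(b)^\alpha}\ll\sum_{b\bmod A}|\phi(b/A)|^2=\frac1A\sum_{k\bmod A}\mathfrak S(k)^2\leq\max_k\mathfrak S(k).
\end{equation}

Next we separate $b/A$ from $\beta$. The polynomial $P_0$ has degree less than $d$, so $\|bf(m)/A\|\ll\delta(b)m^{d-1}$. By \eqref{logphi},
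\begin{align*}
&|\log\phi(b/A+\beta)-\log\phi(b/A)-\log\phi(\beta)|\\
&\qquad\leq\sum_{m,j}\frac{e^{-jf(m)/X}}j\,|e(jbf(m)/A)-1|\,|e(j\beta f(m))-1|\\
&\qquad\ll\delta(b)|\beta|\sum_mv_mm^{d-1}f(m)\ll R(b)\,\sigma|\beta|\,\frac{\log M}{\sqrt M}.
\end{align*}
We combine this with \eqref{decay} and the inequality $|e^z-e^{z'}|\leq|z-z'|\max(|e^z|,|e^{z'}|)$. Integrating over $|\beta|\leq1/2A$, summing over $b$ and using \eqref{pars}, we obtain from \eqref{inv} that
\[
\PP(S=n)=\mathfrak S(n)\int_{|\beta|\leq1/2A}\phi(\beta)e(-n\beta)\,d\beta+O\Big(\frac{\log M}{\sigma\sqrt M}\max_k\mathfrak S(k)\Big).
\]
The range of integration contains $\mathfrak M$. By \eqref{maj1} and \eqref{decay}, the integral is $(1+O(1/Y))/(\sigma\sqrt{2\pi})$. Since $M\asymp Y\asymp(n/a_d)^{1/(d+1)}$, the theorem follows. \qed

\medskip
We close with remarks on the main term and on the hypothesis of Theorem~\ref{t2}.

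\begin{remark}
For balanced $f$, the closed form of the main term in \cite{DR,DT} holds uniformly. Put $\zeta_f(s):=\sum_m(f(m)/a_d)^{-s}$. By Taylor's formula, $\zeta_f(s)-\zeta(ds)+(a_{d-1}/a_d)s\,\zeta(ds+1)$ is holomorphic and $O(|s|+|s|^2)$ for $-1/2d\leq\operatorname{Re}s\leq2$, uniformly in $f$. In particular $z_0:=\zeta_f(0)=-\frac12-a_{d-1}/(da_d)$. Move the line of integration in
\[
\Phi(t/a_d)=\frac1{2\pi i}\int_{(2)}\Gamma(s)\zeta(s+1)\zeta_f(s)t^{-s}\,ds
\]
to $\operatorname{Re}s=-1/2d$. With $C_d:=\Gamma(1+1/d)\zeta(1+1/d)$, we get
\[
\Phi(t/a_d)=C_dt^{-1/d}-z_0\log t+\zeta_f'(0)+O(t^{1/2d}),
\]
together with the corresponding formulae for the derivatives. Put $\mathfrak a:=(C_d/d)^{d/(d+1)}$. Then, uniformly as $u:=n/a_d\to\infty$,
\begin{equation}\label{closed}
T(n)\sim\frac{e^{\zeta_f'(0)}\mathfrak a^{1/2-z_0}}{a_d\sqrt{2\pi(1+1/d)}}\;u^{-\frac{2d(1-z_0)+1}{2(d+1)}}\exp\big((d+1)\mathfrak a\,u^{1/(d+1)}\big).
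\end{equation}
\end{remark}

\begin{remark}
Theorem~\ref{t2} fails for non-monotone $f$. Take $f(y)=y^2(y-R)^2+R^2$ and $n=uR^2$, with $u$ a large fixed integer and $R\to\infty$. The parts are the numbers $f(j)$ for integers $j\leq R/2$. They satisfy $f(j)/R^2\geq1+j^2/4$ and $f(j)/R^2\to1+j^2$. Hence $X/R^2$ and $Y$ tend to limits, which tend to infinity with $u$. Since $f(j)\equiv j^4\pmod R$, we have $\pa(k)=0$ for all $k\leq2n$ outside $O(u^3)$ residue classes modulo $R$.

On the other hand, suppose that $N(P)$ stays bounded, where $P=\theta f-g$ and $g\in\Lambda_4\setminus\Z f$. Then $P$ and $P'$ are bounded at $0$ and at $R$. Write $P=p_4f+P_3$, where $P_3$ is non-zero, has degree at most $3$, and has coefficients in $\frac1{24}\Z$. The numbers $P_3'(0)$, $P_3'(R)$ and $P_3(R)-P_3(0)$ are bounded, so for large $R$ the polynomial $P_3$ is a non-zero constant. As $f(2)/f(1)\to5/2$, it follows that $|P(1)|+|P(2)|\gg1$. Thus $\lambda\gg X/R^2$. Letting $u\to\infty$ slowly, we obtain a sequence with $\lambda,Y\to\infty$ along which the asymptotic formula fails. For non-monotone polynomials we prove only the range in Theorem~\ref{t1}.
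\end{remark}

\end{document}
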